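\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator*{\colim}{colim}

\title{Killing nilpotent classes in $\E_\infty$-rings over finite fields:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Riedel's theorems on nilpotent classes in $\E_\infty$-rings over
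$\F_p$. For $p=2$, the $\E_\infty$-cofiber by a nilpotent class detects nilpotence, and every
non-zero ring maps to a separably closed graded field. We derive this from a halving argument
with ordinary cofiber sequences of modules. For odd $p$, there are non-zero rings with no map
to a non-zero reduced ring. We derive this by applying the Cartan formula to a product of two
odd classes.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Overview}

To map a non-zero commutative ring to a field, one can localize at a minimal prime and then
divide out the nilpotent elements. For an $\E_\infty$-ring the second step is delicate.
Killing a class also kills every power operation on it, and a nonconnective ring might collapse
to zero in the process.

\begin{question}\label{q}
Can a nilpotent class in a non-zero $\E_\infty$-ring be killed without killing the ring?
\end{question}

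Mathew~\cite{Mat} constructed residue fields for a class of rational $\E_\infty$-rings, and
Burklund--Schlank--Yuan~\cite{BSY} showed that non-zero $T(n)$-local $\E_\infty$-rings map to
Lubin--Tate theories. Barthel--Hyslop--Ramzi~\cite{BHR} relate such points to the homological
spectrum. Over $\F_p$, Question~\ref{q} was settled by Riedel~\cite{Rie}, who found that the
answer depends on the prime. Our aim is to give simpler proofs of these theorems.

Write $A\mm v$ for the $\E_\infty$-cofiber by a class $v$. Following~\cite[\S4]{BSY}, a map
$A\to B$ \emph{detects nilpotence} if a map $f$ of $A$-modules with compact source is
$\otimes$-nilpotent whenever $f^{\otimes m}\otimes_A\id_B=0$ for some $m\geq1$.

\begin{thmx}[Riedel; Theorems~\ref{thm:detect} and~\ref{thm:field}]\label{thm:A}
Let $A$ be an $\E_\infty$-ring over $\F_2$.
\begin{enumerate}
\item If $v\in\pi_*A$ is nilpotent, then $A\to A\mm v$ detects nilpotence.
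\item If $A\neq0$, there is an $\E_\infty$-map $A\to T$ with $\pi_0T$ a separably closed field
and $\pi_*T=\pi_0T[u^{\pm1}]$, $|u|=1$. One can arrange that any given non-nilpotent class of
$A$ becomes invertible in $T$.
\end{enumerate}
\end{thmx}

For odd $p$, let $\F_p\{x\}$ be the free $\E_\infty$-algebra on a class of degree $0$, and let
$\theta=\beta P_{1/2}\,\beta P_1$ be the composite of Dyer--Lashof operations, indexed as
in~\cite{Rie}.

\begin{thmx}[Riedel, for $k=p$; Theorem~\ref{thm:odd}]\label{thm:B}
Let $p$ be odd and $k\geq2$. The class $\theta(x)$ is not nilpotent in $\F_p\{x\}\mm x^k$.
Inverting it gives a non-zero $\E_\infty$-ring with no $\E_\infty$-map to a non-zero ring $T$
for which $\pi_0T$ is reduced or $\pi_*T$ is even.
\end{thmx}

As in~\cite{Rie}, the result holds with $\theta$ replaced by any ``mixed bosonic'' composite.
We do not revisit the further results of that paper on nullstellensatzian algebras and on
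$\E_2$-maps.

\subsection*{Strategy and methods}

Riedel's proofs, which are the only earlier ones we know of, decompose free $\E_n$-algebras as
tensor products of free $\E_k$-algebras, using graded categories and shearing. This yields
decompositions of filtered $\E_\infty$-cofibers. At $p=2$ the argument continues with the
multiplicative filtration on an $\E_1$-cofiber, and with the results of~\cite{BSY} on weak
rings and nullstellensatzian objects. We use none of this. Beyond generalities on modules and
localization, our inputs are the classical description of the homotopy ring of a free
$\E_\infty$-algebra, the basic Dyer--Lashof relations, and the lifting of \'etale algebras. The
last of these serves only to pass from a field to its separable closure.

Let $p=2$, and write $\eta_y\colon A\to A/y$ for the map to the ordinary cofiber of a class
$y$. Since $\pi_*\F_2\{x\}$ is polynomial, the module $A\mm v$ is a colimit of Koszul complexes
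$A/y_1\otimes\dots\otimes A/y_n$. The $y_i$ are iterated operations on $v$, and Riedel observed
that they are nilpotent if $v$ is. So everything comes down to cancelling the maps $\eta_{y_i}$
one at a time.

\begin{proposition*}[Proposition~\ref{prop:cancel}]
Let $y$ be nilpotent. If $f\otimes\eta_y$ is $\otimes$-nilpotent, then so is $f$.
\end{proposition*}

If $f\otimes\eta_y$ is zero, then $y$ divides $f$ and the conclusion is clear. The difficulty
is that a tensor power of $f\otimes\eta_y$ contains many copies of $\eta_y$. The new step is
that, in a vanishing tensor product, \emph{two} copies of $\eta_y$ can be traded for \emph{one}
copy of $\eta_{y'}$, where $y'$ is another nilpotent class. The price is a factor $\id_{A/y}$,
which is easily removed afterwards. Halving repeatedly leaves a single copy.

The class $y'$ is not new. It represents the familiar obstruction to a unital multiplication on
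$A/y$, which is governed by the operation $Q_1$; see~\cite[\S2]{Bur} and
compare~\cite[Lemma~3.2]{Str}. Our sequence $y,y',y'',\dots$ thus plays the role of the
sequence $y,Q_1y,Q_1Q_1y,\dots$ in~\cite[\S4.2]{Rie}.

For odd $p$ we do not analyze the cofiber at all. It suffices to exhibit one ring with a
square-zero class on which $\theta$ is not nilpotent, and the product of two free generators of
odd degree is such a class. The model is the classical method of testing Steenrod operations on
products of classes in $H^*(B(\Z/p)^n)$, see~\cite{SE}. There one has, for instance,
$\beta P^1\beta(a_1a_2)=t_1^pt_2-t_1t_2^p$ with $|a_i|=1$ and $t_i=\beta a_i$.

\subsection*{Outline}

Section~\ref{sec:cof} proves the rules for deleting and trading copies of $\eta_y$.
Section~\ref{sec:ops} recalls the Dyer--Lashof operations and draws the consequences we need at
each prime. Section~\ref{sec:points} proves Theorems~\ref{thm:A} and~\ref{thm:B}.

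\subsection*{Conventions}

\begin{enumerate}
\item Ring spectra and maps between them are $\E_\infty$, as in~\cite{HA}. A \emph{class} is a
homogeneous element of a homotopy ring.
\item The free algebra $\F_p\{x\}$, on a generator of any degree, is augmented by $x\mapsto0$.
A class $v$ in an $\F_p$-algebra $A$ determines a map $\F_p\{x\}\to A$, and
$A\mm v=A\otimes_{\F_p\{x\}}\F_p$ is the pushout. Any ring map out of $A$ that sends $v$ to
zero extends over $A\mm v$.
\item Equalities between module maps hold in the homotopy category. Such maps may have any
degree, and we omit suspensions. A map $f$ is \emph{$\otimes$-nilpotent} if
$f^{\otimes m}=0$ for some $m\geq1$.
\end{enumerate}

\section{Cofibers and tensor products of maps}\label{sec:cof}

This section is formal. We fix a ring $A$ over $\F_2$, work with $A$-modules, and write
$\otimes$ for $\otimes_A$. Reordering the factors of a tensor product of maps does not affect
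whether it vanishes, and we do so without comment.

\subsection{Divisibility}

A class $y\in\pi_*A$ acts on maps by $yf=y\otimes f$. Composition and tensor product are
bilinear for this action, with no signs since $2=0$. We say that $y$ \emph{divides} $f$ if
$f=yg$ for some map $g$. We name the maps in the cofiber sequence of $y$ as follows:
\[
A\xrightarrow{\ y\ }A\xrightarrow{\ \eta_y\ }A/y\xrightarrow{\ \partial_y\ }A .
\]

\begin{lemma}\label{lem:div}
A map $f\colon X\to Y$ satisfies $f\otimes\eta_y=0$ if and only if $y$ divides $f$.
\end{lemma}

\begin{proof}
We have $f\otimes\eta_y=(\id_Y\otimes\eta_y)\circ f$, and the fiber of $\id_Y\otimes\eta_y$ is
$y\colon Y\to Y$.
\end{proof}

\subsection{Deleting and trading}

The first rule is a standard tensor-nilpotence argument; compare~\cite[\S2]{Bal}.

\begin{lemma}[Deleting]\label{lem:delete}
Suppose that $y^N=0$, and let $Z$ be a module. If $f\otimes\id_Z\otimes\eta_y=0$, then
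$f^{\otimes N}\otimes\id_Z=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:div}, $y$ divides $f\otimes\id_Z$. Applying the copies of $f$ one at a time
writes $f^{\otimes N}\otimes\id_Z$ as a composite of $N$ maps, each of which is
$f\otimes\id_Z$ tensored with an identity map. The composite is therefore divisible by $y^N$.
\end{proof}

\begin{lemma}[Trading]\label{lem:trade}
Suppose that classes $y,y'$ satisfy
\begin{equation}\label{eq:star}
y\cdot\id_{A/y}=y'\cdot(\eta_y\circ\partial_y).
\end{equation}
If $f\otimes\eta_y\otimes\eta_y=0$, then $f\otimes\id_{A/y}\otimes\eta_{y'}=0$.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$. By Lemma~\ref{lem:div} we have $f\otimes\eta_y=yg$ for some
$g\colon X\to Y\otimes A/y$. Put $g_1=(\id_Y\otimes\partial_y)\circ g\colon X\to Y$. Then
\eqref{eq:star} gives
\[
f\otimes\eta_y=yg=y'\cdot(\id_Y\otimes\eta_y)\circ g_1=(y'g_1)\otimes\eta_y .
\]
Applying Lemma~\ref{lem:div} to $f-y'g_1$, we obtain $f=y'g_1+yg_2$ for some $g_2$. Using
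\eqref{eq:star} again,
\[
f\otimes\id_{A/y}=y'\cdot\bigl(g_1\otimes\id_{A/y}+g_2\otimes(\eta_y\circ\partial_y)\bigr).
\]
So $y'$ divides $f\otimes\id_{A/y}$, which is the claim by Lemma~\ref{lem:div}.
\end{proof}

\section{Power operations and free \texorpdfstring{$\E_\infty$}{E-infinity}-algebras}
\label{sec:ops}

The operations below go back to Kudo--Araki~\cite{KA} and Dyer--Lashof~\cite{DL}. The free
algebra on a generator of degree $t\in\Z$ is the $\F_p$-homology of the free $\E_\infty$-ring on
the sphere $S^t$. The facts in Recollections~\ref{rec:two} and~\ref{rec:odd} are therefore
those of~\cite[Theorems~III.1.1 and~IX.2.1]{BMMS}, rewritten in lower indexing. For $p=2$ see
also~\cite[\S5.2]{Law}.

\subsection{Operations and cofibers for \texorpdfstring{$p=2$}{p=2}}

\begin{recollection}\label{rec:two}
The homotopy groups of $\F_2$-algebras carry natural additive operations
$Q_i=Q^{i+t}\colon\pi_t\to\pi_{2t+i}$ for $i\geq0$, which satisfy the Cartan formula
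\[
Q_i(vw)=\sum_{j+k=i}Q_j(v)Q_k(w).
\]
For $x$ of any degree, $\pi_*\F_2\{x\}$ is the polynomial ring on the classes
$Q_{i_n}\cdots Q_{i_1}x$ with $n\geq0$ and $i_1\geq\dots\geq i_n>0$. These classes generate
the kernel $\mathfrak m$ of the augmentation $\pi_*\F_2\{x\}\to\F_2$.
\end{recollection}

For the rest of this subsection, $A$ is a ring over $\F_2$. The first lemma is an observation
from~\cite[\S4.2]{Rie}, whose short proof we include.

\begin{lemma}\label{lem:nil}
If $\varphi\colon\F_2\{x\}\to A$ sends $x$ to a nilpotent class, then it sends every class in
$\mathfrak m$ to a nilpotent class.
\end{lemma}

\begin{proof}
The cross terms in the Cartan formula for a square cancel, so $Q_{2i}(w^2)=Q_i(w)^2$. Hence
$Q_i(w)^{2^k}=Q_{2^ki}(w^{2^k})$, and each $Q_i$ preserves nilpotence. Thus $\varphi$ sends
the generators of $\mathfrak m$ into the nilradical.
\end{proof}

\begin{lemma}\label{lem:partner}
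For each nilpotent class $y\in\pi_*A$ there is a nilpotent class $y'\in\pi_*A$
satisfying~\eqref{eq:star}.
\end{lemma}

\begin{proof}
Let $R=\F_2\{x\}$ with $|x|=|y|=t$, and work with $R$-modules. The map $x\cdot\id_{R/x}$
vanishes after precomposition with $\eta_x$. So it equals $z\circ\partial_x$ for some
$z\in\pi_{2t+1}(R/x)$. As $x$ is not a zero divisor, $\pi_*R\to\pi_*(R/x)$ is surjective, and
$z$ lifts to some $q\in\pi_{2t+1}R$. Thus
\[
x\cdot\id_{R/x}=q\cdot(\eta_x\circ\partial_x).
\]
Since $2t+1\neq0$, the class $q$ lies in $\mathfrak m$. Now base change along the map
$\varphi\colon R\to A$ with $\varphi(x)=y$. This gives~\eqref{eq:star} with $y'=\varphi(q)$,
which is nilpotent by Lemma~\ref{lem:nil}.
\end{proof}

Next we apply the usual Koszul construction of a quotient by a regular sequence, as
in~\cite[Chapter~V]{EKMM}.

\begin{lemma}\label{lem:koszul}
For each nilpotent class $v\in\pi_*A$ there are nilpotent classes $y_1,y_2,\dots\in\pi_*A$ and
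an equivalence of $A$-modules under $A$
\[
A\mm v\simeq\colim_n\,A/y_1\otimes_A\dots\otimes_AA/y_n ,
\]
where the transition maps are $\id\otimes\eta_{y_n}$.
\end{lemma}

\begin{proof}
Let $R=\F_2\{x\}$ with $|x|=|v|$, and list the polynomial generators of $\pi_*R$ as
$z_1,z_2,\dots$. Put $K_0=R$, and let $K_n=K_{n-1}\otimes_RR/z_n$ be the cofiber of $z_n$ on
$K_{n-1}$. By induction, $\pi_*K_n=\pi_*R/(z_1,\dots,z_n)$. Each $z_n$ acts as zero on the
$R$-algebra $\F_2$, so the augmentation $K_0\to\F_2$ extends successively over all the $K_n$.
The resulting module map $\colim_nK_n\to\F_2$ is an isomorphism on homotopy groups. Base change
along the map $\varphi\colon R\to A$ with $\varphi(x)=v$, and put $y_n=\varphi(z_n)$. These
classes are nilpotent by Lemma~\ref{lem:nil}.
\end{proof}

\subsection{Operations on a product for \texorpdfstring{$p>2$}{p>2}}

\begin{recollection}\label{rec:odd}
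Let $p$ be odd. For $i\in\frac12\Z_{\geq0}$ and $\varepsilon\in\{0,1\}$, the homotopy groups
of $\F_p$-algebras carry natural additive operations
\[
\beta^\varepsilon P_i\colon\pi_t\to\pi_{pt+2i(p-1)-\varepsilon}.
\]
They equal $\beta^\varepsilon Q^{i+t/2}$ if $2i\equiv t\pmod2$, and are zero otherwise. They
satisfy $P_0v=v^p$, $\beta P_0=0$, and the Cartan formulas
\begin{align*}
P_i(vw)&=\sum_{j+k=i}P_j(v)P_k(w),\\
\beta P_i(vw)&=\sum_{j+k=i}\Bigl(\beta P_j(v)\,P_k(w)+(-1)^{|v|}P_j(v)\,\beta P_k(w)\Bigr).
\end{align*}
For $I=(\varepsilon_n,i_n,\dots,\varepsilon_1,i_1)$, write
$P_I=\beta^{\varepsilon_n}P_{i_n}\cdots\beta^{\varepsilon_1}P_{i_1}$. Call $I$
\emph{allowable in degree $t$} if
\[
i_1\geq\dots\geq i_n>0\qquad\text{and}\qquad
2i_m\equiv t+\varepsilon_1+\dots+\varepsilon_{m-1}\pmod2\quad\text{for all }m.
\]
The ring $\pi_*\F_p\{x\}$ is free graded commutative on the classes $P_I(x)$ with $I$ allowable
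in degree $|x|$, the empty sequence included.
\end{recollection}

In the terminology of~\cite{Rie}, a sequence $I$ is \emph{mixed bosonic} if it is allowable in
degree $0$ and its number of Bocksteins $\sum\varepsilon_m$ is positive and even. The basic
example is $P_I=\theta$.

Fix generators $a,b$ of degrees $1$ and $-1$, and put
$B=\F_p\{a\}\otimes_{\F_p}\F_p\{b\}$. By the K\"unneth formula, $\pi_*B$ is free graded
commutative on the allowable composites applied to $a$ and to $b$. In particular, the
generators of even degree generate a polynomial subring. The class $ab$ has degree $0$, and
$(ab)^2=0$ because $a$ is odd.

\begin{example}\label{ex:theta}
Parity leaves just two terms in the Cartan formula for $\beta P_1(ab)$:
\[
\beta P_1(ab)=\beta P_{1/2}a\cdot P_{1/2}b-P_{1/2}a\cdot\beta P_{1/2}b .
\]
Each term is the product of an even class $e$ and an odd class $w$, and the relations give
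$\beta P_{1/2}(ew)=e^p\cdot\beta P_{1/2}w$. Therefore
\[
\theta(ab)=(\beta P_{1/2}a)^p\cdot\beta P_{1/2}P_{1/2}b
-\beta P_{1/2}P_{1/2}a\cdot(\beta P_{1/2}b)^p .
\]
This is a non-zero polynomial in four distinct even generators, so it is not nilpotent.
\end{example}

This example is all that Theorem~\ref{thm:B} requires. To handle every mixed bosonic sequence,
we pick out a lowest term.

\begin{proposition}\label{prop:product}
If $I$ is mixed bosonic, then $P_I(ab)\in\pi_*B$ is not nilpotent.
\end{proposition}

\begin{proof}
Iterating the Cartan formulas gives
\begin{equation}\label{eq:expand}
P_I(ab)=\sum_J\pm P_J(a)\,P_{I-J}(b),
\end{equation}
where $J=(\delta_n,j_n,\dots,\delta_1,j_1)$ ranges over the sequences with
$0\leq\delta_m\leq\varepsilon_m$ and $0\leq j_m\leq i_m$. Grade
$\pi_*B=\pi_*\F_p\{a\}\otimes\pi_*\F_p\{b\}$ by the degree of the first factor. The term
indexed by $J$ then has degree
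\[
p^n+\sum_mp^{n-m}c_m,\qquad c_m=2j_m(p-1)-\delta_m .
\]
Let $r$ be the least index with $\varepsilon_r=1$, and suppose that $P_J(a)\neq0$. For
$m\leq r$, the $m$-th operation of $P_J$ is applied to an odd class, so $j_m\geq\frac12$. Also,
$\beta P_0$ cannot occur in $P_J$. Consequently:
\begin{itemize}
\item for $m<r$ we have $c_m\geq p-1$, with equality only if $(\delta_m,j_m)=(0,\frac12)$;
\item for $m=r$ we have $c_m\geq p-2$, with equality only if $(\delta_m,j_m)=(1,\frac12)$;
\item for $m>r$ we have $c_m\geq0$, with equality only if $(\delta_m,j_m)=(0,0)$.
\end{itemize}
Let $J_0$ be the sequence with equality throughout. It occurs in~\eqref{eq:expand}, and every
other non-zero term has strictly larger degree.

The class $P_{J_0}(a)$ is the $p^{n-r}$-th power of the even generator
$\beta P_{1/2}(P_{1/2})^{r-1}a$. The sequence $I-J_0$ arises from $I$ by lowering
$i_1,\dots,i_r$ by $\frac12$ and removing the Bockstein in position $r$. Since $I$ has a second
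Bockstein, we have $r<n$. Since $i_r$ is an integer and $i_{r+1}$ is not, we have
$i_r-\frac12\geq i_{r+1}>0$. It follows that $I-J_0$ is allowable in odd degree. It has an odd
number of Bocksteins, so $P_{I-J_0}(b)$ is an even generator.

The lowest component of $P_I(ab)$ is thus, up to sign, a monomial in even generators. The
$N$-th power of this component is non-zero, and is the lowest component of $P_I(ab)^N$.
\end{proof}

\section{Reduced points in positive characteristic}\label{sec:points}

We now assemble the proofs, first of the two parts of Theorem~\ref{thm:A} and then of
Theorem~\ref{thm:B}.

\subsection{Detecting nilpotence over \texorpdfstring{$\F_2$}{F2}}

Let $A$ be a ring over $\F_2$, and again write $\otimes$ for $\otimes_A$.

\begin{proposition}\label{prop:cancel}
Let $y\in\pi_*A$ be a nilpotent class and let $f$ be a map of $A$-modules. If $f\otimes\eta_y$
is $\otimes$-nilpotent, then so is $f$.
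\end{proposition}

\begin{proof}
Choose $k$ with $(f\otimes\eta_y)^{\otimes2^k}=0$, and put $g=f^{\otimes2^k}$. Set $y_0=y$,
and use Lemma~\ref{lem:partner} to choose nilpotent classes $y_{j+1}=y_j'$. We claim that for
$0\leq j\leq k$,
\[
g\otimes\id_{Z_j}\otimes\eta_{y_j}^{\otimes2^{k-j}}=0,
\]
where $Z_j$ is a finite tensor product of cofibers of nilpotent classes. For $j=0$ this holds
with $Z_0=A$, the empty product. To pass from $j$ to $j+1$, group the copies of $\eta_{y_j}$ in
pairs. Apply Lemma~\ref{lem:trade} to each pair in turn, taking the map in that lemma to be the
tensor product of all the other factors. Each pair is replaced by
$\id_{A/y_j}\otimes\eta_{y_{j+1}}$, which proves the claim.

For $j=k$ a single copy of $\eta_{y_k}$ remains, and Lemma~\ref{lem:delete} deletes it. So
$h\otimes\id_Z=0$, where $h$ is a tensor power of $f$ and $Z=Z_k$. If $Z=Z'\otimes A/w$ with
$w^N=0$, then precomposing with $\eta_w$ gives $h\otimes\id_{Z'}\otimes\eta_w=0$, and hence
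$h^{\otimes N}\otimes\id_{Z'}=0$ by Lemma~\ref{lem:delete}. Removing the factors of $Z$ one by
one in this way, we find that a tensor power of $f$ is zero.
\end{proof}

\begin{theorem}\label{thm:detect}
Let $v\in\pi_*A$ be a nilpotent class and let $\iota\colon A\to A\mm v$ be the unit. If
$f\colon X\to Y$ is a map of $A$-modules with $X$ compact, and $f^{\otimes m}\otimes\iota=0$
for some $m\geq1$, then $f$ is $\otimes$-nilpotent. In particular, $\iota$ detects nilpotence,
and $A\mm v\neq0$ if $A\neq0$.
\end{theorem}

\begin{proof}
The module $X^{\otimes m}$ is compact. So the map
$f^{\otimes m}\otimes\iota\colon X^{\otimes m}\to Y^{\otimes m}\otimes(A\mm v)$ already
vanishes at a finite stage of the colimit in Lemma~\ref{lem:koszul}. That is,
\[
f^{\otimes m}\otimes\eta_{y_1}\otimes\dots\otimes\eta_{y_n}=0
\]
for some nilpotent classes $y_1,\dots,y_n$. Applying Proposition~\ref{prop:cancel} $n$ times
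shows that $f$ is $\otimes$-nilpotent.

Since $f^{\otimes m}\otimes\iota$ factors through $f^{\otimes m}\otimes\id_{A\mm v}$, it
follows that $\iota$ detects nilpotence. For the last assertion, take $f=\id_A$.
\end{proof}

\subsection{Residue fields over \texorpdfstring{$\F_2$}{F2}}

We can now imitate the classical construction of a residue field. The repeated killing of
nilpotent classes is as in~\cite[\S4.2]{Rie}. We use the following theorem of
Lurie~\cite[Theorem~7.5.0.6]{HA}. Call an algebra $E'$ over an $\E_\infty$-ring $E$
\emph{\'etale} if $\pi_0E\to\pi_0E'$ is \'etale and
$\pi_0E'\otimes_{\pi_0E}\pi_*E\to\pi_*E'$ is an isomorphism. Then $\pi_0$ is an equivalence
from the $\infty$-category of \'etale $E$-algebras to the category of \'etale
$\pi_0E$-algebras.

\begin{theorem}\label{thm:field}
Let $A$ be a ring over $\F_2$ and let $v\in\pi_*A$ be a non-nilpotent class, for example $v=1$
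when $A\neq0$. There is a map $A\to T$ inverting $v$ such that $\pi_0T$ is a separably closed
field and $\pi_*T=\pi_0T[u^{\pm1}]$ with $|u|=1$.
\end{theorem}

\begin{proof}
Put $A_0=A[v^{-1}]\otimes_{\F_2}\F_2\{u\}[u^{-1}]$ with $|u|=1$. This is a tensor product of
non-zero algebras over a field, so it is non-zero. Every $A_0$-algebra $T$ inverts $v$ and
satisfies $\pi_*T=\pi_0T[u^{\pm1}]$.

Given a non-zero ring $A_n$, let $L$ be its localization at a minimal prime of $\pi_0A_n$.
Every element of $\pi_0L$ is a unit or is nilpotent. Let $A_{n+1}$ be the tensor product over
$L$ of the algebras $L\mm w$, for all nilpotent $w\in\pi_0L$. Each finite subproduct is an
iterated $\E_\infty$-cofiber by nilpotent classes, so it is non-zero by
Theorem~\ref{thm:detect}. The condition $1\neq0$ passes to filtered colimits, so
$A_{n+1}\neq0$.

Every element of $\pi_0A_n$ becomes zero or a unit in $A_{n+1}$. Hence $E=\colim_nA_n$ is
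non-zero and $\pi_0E$ is a field. By Lurie's theorem, the finite subextensions of a separable
closure of $\pi_0E$ lift to a filtered diagram of \'etale $E$-algebras. Its colimit is the
required ring $T$.
\end{proof}

\subsection{Nilpotent classes that cannot be killed for \texorpdfstring{$p>2$}{p>2}}

\begin{theorem}\label{thm:odd}
Let $p$ be odd, $|x|=0$ and $k\geq2$, and let $I$ be mixed bosonic. Then $P_I(x)$ is not
nilpotent in $A=\F_p\{x\}\mm x^k$. The ring $A[P_I(x)^{-1}]$ is non-zero, and has no map to a
non-zero ring $T$ such that $\pi_0T$ is reduced or $\pi_*T$ is concentrated in even degrees.
\end{theorem}

\begin{proof}
The map $\F_p\{x\}\to B$ with $x\mapsto ab$ sends $x^k$ to zero, so it extends over $A$. It
sends $P_I(x)$ to $P_I(ab)$, which is not nilpotent by Proposition~\ref{prop:product} (or by
Example~\ref{ex:theta} if $P_I=\theta$). Hence $P_I(x)$ is not nilpotent in $A$, and the
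localization is non-zero.

Let $A[P_I(x)^{-1}]\to T$ be a ring map. It makes $T$ an $\F_p$-algebra and commutes with the
operations. If $\pi_0T$ is reduced, the map kills $x$. If $\pi_*T$ is even, it kills the odd
class $\beta P_{i_r}P_{i_{r-1}}\cdots P_{i_1}(x)$, where $r$ is the least index with
$\varepsilon_r=1$. In both cases it kills the unit $P_I(x)$, because the operations send zero
to zero. So $T=0$.
\end{proof}

\begin{thebibliography}{BMMS86}

\bibitem[Bal10]{Bal}
P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra
of endomorphism rings}, Algebr. Geom. Topol. \textbf{10} (2010), 1521--1563.

\bibitem[BHR26]{BHR}
T.~Barthel, L.~Hyslop and M.~Ramzi, \emph{Geometric points in tensor triangular geometry},
arXiv:2603.25664.

\bibitem[BMMS86]{BMMS}
R.~R.~Bruner, J.~P.~May, J.~E.~McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and
their applications}, Lecture Notes in Math. 1176, Springer, 1986.

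\bibitem[BSY22]{BSY}
R.~Burklund, T.~M.~Schlank and A.~Yuan, \emph{The chromatic Nullstellensatz},
arXiv:2207.09929.

\bibitem[Bur22]{Bur}
R.~Burklund, \emph{Multiplicative structures on Moore spectra}, arXiv:2203.14787.

\bibitem[DL62]{DL}
E.~Dyer and R.~K.~Lashof, \emph{Homology of iterated loop spaces}, Amer. J. Math. \textbf{84}
(1962), 35--88.

\bibitem[EKMM97]{EKMM}
A.~D.~Elmendorf, I.~Kriz, M.~A.~Mandell and J.~P.~May, \emph{Rings, modules, and algebras in
stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem[KA56]{KA}
T.~Kudo and S.~Araki, \emph{Topology of $H_n$-spaces and $H$-squaring operations}, Mem. Fac.
Sci. Kyusyu Univ. Ser. A \textbf{10} (1956), 85--120.

\bibitem[Law20]{Law}
T.~Lawson, \emph{$E_n$ ring spectra and Dyer--Lashof operations}, arXiv:2002.03889.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mat17]{Mat}
A.~Mathew, \emph{Residue fields for a class of rational $\mathbf{E}_\infty$-rings and
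applications}, J. Pure Appl. Algebra \textbf{221} (2017), 707--748.

\bibitem[Rie25]{Rie}
F.~Riedel, \emph{Nilpotence phenomena over $\E_\infty$-rings in positive characteristic},
arXiv:2508.12462.

\bibitem[SE62]{SE}
N.~E.~Steenrod and D.~B.~A.~Epstein, \emph{Cohomology operations}, Ann. of Math. Stud. 50,
Princeton Univ. Press, 1962.

\bibitem[Str99]{Str}
N.~P.~Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351}
(1999), 2569--2606.

\end{thebibliography}

\end{document}
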